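\documentclass[]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Converse to Thomae's Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In 1870 Thomae \cite{[T]} evaluated the non-zero even theta constants of the hyper-elliptic curve $w^{2}=\prod_{i}(z-\lambda_{i})$. Each of them is the square root of a determinant of periods, multiplied by a constant and by powers of the differences $\lambda_{i}-\lambda_{j}$. Formulae of the same shape were found for non-singular $Z_{n}$ curves in \cite{[BR]} and \cite{[N]}, for other cyclic covers in \cite{[EG]}, \cite{[Ko]}, and \cite{[Z]}, and for Abelian covers of $\mathbb{CP}^{1}$ in \cite{[KZ]}. Thomae also evaluated first derivatives of theta functions. Enolski, Kopeliovich, and Zemel \cite{[EKZ]} carried that formula over to cyclic trigonal curves, and proposed to look for such formulae on wider classes of Riemann surfaces.

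How wide can these classes be? Theta constants of arbitrary curves do admit algebraic expressions (see \cite{[SB]}), but these involve determinants that may vanish. A product formula has a much stronger consequence: \emph{the theta constant has no zero, however the branch points are moved}. In the same way, the derivative formulae of \cite{[T]} and \cite{[EKZ]} show that the gradient of the theta function, viewed as a holomorphic differential, is never zero and vanishes only over the branch values. We call a rational characteristic with either property a \emph{Thomae characteristic}. Every product formula requires one, whatever its exponents are and whichever non-vanishing factors it allows.

We prove that in every degree, apart from a bounded number of branch points, Thomae characteristics occur only for Abelian covers:
\begin{quote}
\emph{For every $d$ there is a number $N(d)$ such that if a cover of $\mathbb{CP}^{1}$ of degree $d$ has a Thomae characteristic, then all but $N(d)$ of its local monodromies lie in an Abelian normal subgroup of its monodromy group.}
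\end{quote}
The cover need not be Galois and its ramification is arbitrary. The characteristic need not come from a divisor supported on the branch points, and $N(d)$ does not depend on its order. Neither the bound nor the passage to a normal subgroup can be omitted (Remark \ref{sharp}). We do not estimate $N(d)$, and we do not classify the examples having at most $N(d)$ branch values.

For covers of prime degree $p$ with more than $N(p)$ branch values we determine all the nowhere vanishing theta constants with rational characteristics. They form four families, two of which consist of non-Galois covers. These two do not occur for $p=3$, so that a trigonal curve of large genus can have a Thomae formula, or a Thomae derivative formula, only if it is cyclic. In the cyclic case the list contains, besides the known invariant divisors, one family of non-invariant classes. It is present on every $Z_{p}$ curve of positive genus, even on those without non-special invariant divisors (see \cite{[GT]}).

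The proof uses the observation of \cite{[Kor]} that a theta constant vanishes exactly where a solution of the Schlesinger equations has a movable pole. We establish a general theorem about pole-free solutions with finite monodromy, in arbitrary rank. For a classification of related solutions of the sixth Painlev\'{e} equation see \cite{[EGH]}. We study the exponents of the tau function of \cite{[JMU]} when several branch points collide. They are bounded from below by an expansion in minors, of the kind developed in \cite{[GL]} and \cite{[CGL]}. The opposite bound comes from the Hessian of the logarithm of the tau function, which is governed by a Gram matrix of bounded rank. We compare the two using the block moves from the theorem of Conway and Parker (see \cite{[FV]} and \cite{[EVW]}), in a form that does not depend on the order of the group. Behind the argument lies the principle that the stable rational homology of a Hurwitz space comes from the configuration space. For a fixed group this is a theorem of \cite{[LL]}, which we do not use.

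\smallskip

There are 4 sections. Section \ref{Setup} states the main theorems and translates theta constants into Fuchsian systems, and Section \ref{Expo} investigates the exponents. The converse theorem is proved in Section \ref{Conv}, and Section \ref{Prime} contains the classification in prime degree.

\section{Thomae Characteristics and Fuchsian Systems \label{Setup}}

Let $f:X\to\mathbb{CP}^{1}$ be a connected cover of degree $d$ and genus $g$, with branch values $\lambda_{1},\ldots,\lambda_{n}\in\mathbb{C}$. Its monodromy group $G \subseteq S_{d}$ is generated by the $n$ local monodromies. Fix a canonical homology basis, with normalized differentials $\{v_{s}\}_{s=1}^{g}$ and period matrix $\tau$. We write $\mathbf{e}(x)=\exp(2\pi\imath x)$, also for matrices. A \emph{rational characteristic} is a pair $e=(a,b)\in\mathbb{Q}^{g}\times\mathbb{Q}^{g}$, and its theta function is
\[\theta[e](\zeta,\tau)=\sum_{k\in\mathbb{Z}^{g}}\mathbf{e}\big[\tfrac{1}{2}(k+a)^{t}\tau(k+a)+(k+a)^{t}(\zeta+b)\big].\]
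A \emph{deformation} of $f$ is obtained by moving the branch values along any path on which they stay distinct. The cover and its homology basis are carried along, and $e$ is kept fixed.

We say that $e$ is a \emph{Thomae characteristic of order 0} if $\theta[e](0,\tau)\neq0$ on every deformation of $f$. It is a \emph{Thomae characteristic of order 1} if on every deformation $\theta[e](0,\tau)=0$, while
\begin{equation}
\sum_{s=1}^{g}\frac{\partial\theta[e]}{\partial\zeta_{s}}(0,\tau)\,v_{s} \label{grad}
\end{equation}
is a non-zero differential whose zeros all lie over branch values. For instance, the formulae of \cite{[EKZ]} express this differential as a non-zero multiple of $\frac{\mathrm{d}z}{w^{2}}$ or $\frac{\mathrm{d}z}{w}$, times a product of some of the factors $z-\lambda_{i}$.

\begin{thm}
For every $d$ there is a number $N(d)$ with the following property. If a cover of degree $d$ has a Thomae characteristic of order 0 or 1, then $G$ has an Abelian normal subgroup that contains all but at most $N(d)$ of the local monodromies. \label{main}
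\end{thm}
Hence such a cover is Abelian as soon as every proper normal subgroup of $G$ omits more than $N(d)$ local monodromies. A simply branched cover of degree $d\geq3$ with $n>N(d)$ has no Thomae characteristic. Nor does any cover with $n>N(d)$ whose group has no non-trivial Abelian normal subgroup.

\smallskip

We shall deduce Theorem \ref{main} from a statement about differential equations. A \emph{system} of rank $r$ and level $m\geq2$ is a tuple $(\alpha_{1},\ldots,\alpha_{n})$ of Hermitian $r \times r$ matrices such that the matrices $\gamma_{i}=\mathbf{e}(\alpha_{i})$ generate a finite group $\Gamma$, and
\[\gamma_{1}\cdots\gamma_{n}=I,\qquad\gamma_{i}^{m}=I,\qquad\textstyle{\sum_{i}}\Tr\alpha_{i}=0.\]
The eigenvalues of $\alpha_{i}$ are required to lie in $\big(-\frac{1}{2},\frac{1}{2}\big)$, so that $\gamma_{i}$ determines $\alpha_{i}$. We allow one \emph{exceptional} entry, whose eigenvalues lie in $\{-1,0,1\}$ instead. The braid group acts on systems by the moves $(\alpha,\alpha')\mapsto\big(\mathbf{e}(\alpha)\alpha'\mathbf{e}(-\alpha),\alpha\big)$ on adjacent entries. The orbit of our system is finite, and it defines a connected cover $\mathcal{H}$ of the space of $n$-element subsets of $\mathbb{C}$.

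A point of $\mathcal{H}$ determines a flat unitary bundle on $\mathbb{CP}^{1}\setminus\{\lambda_{i}\}_{i=1}^{n}$, with fiber $\mathbb{C}^{r}$ at $\infty$ and local monodromies $\gamma_{i}$. Its sections are multi-valued vector functions $\varphi$. We extend it to a holomorphic bundle $E$ on $\mathbb{CP}^{1}$ by requiring $(z-\lambda_{i})^{-\alpha_{i}}\varphi$ to be holomorphic at $\lambda_{i}$. For an entry that is not exceptional this means
\begin{equation}
|\varphi(z)|=o\big(|z-\lambda_{i}|^{-1/2}\big). \label{growth}
\end{equation}
The degree of $E$ is $-\sum_{i}\Tr\alpha_{i}=0$. We call the system \emph{pole-free} if $E$ is trivial at every point of $\mathcal{H}$.

Let $\widetilde{X}\to\mathbb{CP}^{1}$ be the Galois cover with group $\Gamma$ and local monodromies $\gamma_{i}$. The trivial representation of $\Gamma$ does not occur in $H^{1}(\widetilde{X},\mathbb{C})$. By the Chevalley--Weil formula, any other irreducible representation $\chi$ occurs there with multiplicity
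\begin{equation}
\textstyle{\sum_{i=1}^{n}}\operatorname{rank}\big(\chi(\gamma_{i})-I\big)-2\dim\chi. \label{CW}
\end{equation}

\begin{thm}
For every $r$ and $m$ there is a number $N(r,m)$ with the following property. From any pole-free system of rank $r$ and level $m$ one can remove at most $N(r,m)$ entries, including the exceptional one, such that the linear span $\mathfrak{t}$ of all the $\Gamma$-conjugates of the retained entries satisfies two conditions:
\begin{itemize}
\item[$(i)$] The elements of $\mathfrak{t}$ commute with one another.
\item[$(ii)$] The representations $\mathfrak{t}$ and $H^{1}(\widetilde{X},\mathbb{C})$ of $\Gamma$ have no common irreducible constituent.
\end{itemize} \label{systems}
\end{thm}

The passage from covers to systems follows \cite{[Kor]}.
\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{systems}]
The characteristic $e$ corresponds to a line bundle $L$ of degree $g-1$ with $L^{2M} \cong K_{X}^{M}$ for some $M\geq1$. By Riemann's theorems the order of $\theta[e]$ at 0 is $h^{0}(L)$. When this order is 1, the differential \eqref{grad} is the product of generators of $H^{0}(L)$ and $H^{0}(K_{X}L^{-1})$ (see \cite{[F]}).

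Now $(\mathrm{d}z)^{M}$ is a holomorphic section of $L(f^{*}\infty)^{2M}$ that vanishes only at the ramification points. Away from these points its $2M$th roots define a flat structure on $L(f^{*}\infty)$. The holonomy is finite, hence constant under deformations. The direct image is a flat bundle of rank $d$, whose group $\Gamma$ consists of monomial matrices and maps onto $G$. At a point of ramification index $k$ the flat frame vanishes to order $\frac{k-1}{2}$. Thus $f_{*}L\otimes\mathcal{O}(1)$ is the bundle $E$ of a system of level $2 \cdot d!$, in which such a point contributes to $\alpha_{i}$ the eigenvalues
\begin{equation}
\tfrac{1}{k}\big(j-\tfrac{k-1}{2}\big),\qquad0 \leq j \leq k-1. \label{eigen}
\end{equation}
A bundle $E$ of degree 0 on $\mathbb{CP}^{1}$ is trivial precisely when $H^{0}\big(E(-1)\big)=0$, and here this space is $H^{0}(L)$. Therefore $e$ is a Thomae characteristic of order 0 if and only if the system is pole-free.

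If $e$ is of order 1, take two points $P \neq Q$ in an unbranched fiber. The section of $K_{X}L^{-1}$ does not vanish at $Q$, so that $H^{0}\big(L(Q)\big)=H^{0}(L)$ by Riemann--Roch. The section of $L$ does not vanish at $P$, whence $H^{0}\big(L(Q-P)\big)=0$. This holds for every deformation and every position of the fiber. Replacing $L$ by $L(Q-P)$ adds one exceptional entry to the system and keeps $\Gamma$, and the new system is pole-free.

In both cases the conjugates of the retained $\gamma_{i}$s generate an Abelian normal subgroup of $\Gamma$. Its image in $G$ is as required, with $N(d)=N(d,2 \cdot d!)$.
\end{proof}

Theorem \ref{systems} captures all that pole-freeness demands of the retained points. The next proposition shows that under its two conditions, the vanishing of the theta constant is affected only by the motion of the removed ones.
\begin{prop}
Suppose that a set of entries of a system without exceptional entry satisfies Conditions $(i)$ and $(ii)$. Then the isomorphism class of $E$ does not change when the corresponding points $\lambda_{i}$ move. \label{suff}
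\end{prop}

\begin{proof}
Let $\Gamma_{0}$ be the normal subgroup generated by these $\gamma_{i}$s. It acts trivially on $\mathfrak{t}$, and $Z=\widetilde{X}/\Gamma_{0}$ is unbranched over such a point $\lambda_{i}$. Move $\lambda_{i}$ to a nearby point $\lambda'$. The function $\alpha_{i}\log\frac{z-\lambda'}{z-\lambda_{i}}$ and its $\Gamma$-translates are defined on annuli around the points of $Z$ over $\lambda_{i}$. They give a $\Gamma$-invariant class in $H^{1}(Z,\mathcal{O})\otimes\mathfrak{t}$, which is zero by Condition $(ii)$. Hence some $\mathfrak{t}$-valued function $h$ on $Z$ has these singular parts and is holomorphic elsewhere. After averaging, $h$ is equivariant. By Condition $(i)$, multiplication by $\exp h$ takes $(z-\lambda_{i})^{\alpha_{i}}\mathcal{O}^{r}$ onto $(z-\lambda')^{\alpha_{i}}\mathcal{O}^{r}$. At the other points it is bounded together with its inverse, so it preserves Condition \eqref{growth}. It is therefore an isomorphism between the two bundles.
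\end{proof}

\begin{rmk}
A trigonal curve of genus 3 is never hyper-elliptic, so its 36 even characteristics are Thomae characteristics. Thus $N(3)\geq10$. Next, all the deformations of a cover with three branch values are isomorphic, so that such a cover has Thomae characteristics of order 0. Tensor one of the resulting systems with that of a non-zero even theta constant on a hyper-elliptic curve having other branch values. The product is pole-free, and it yields a Thomae characteristic on the fiber product. Hence $G$ need not be Abelian, or even solvable, however large $n$ is. \label{sharp}
\end{rmk}

\section{The Exponents of Colliding Branch Points \label{Expo}}

Fix a pole-free system. At each point of $\mathcal{H}$ there is a unique matrix $\Psi(z)$ with $\Psi(\infty)=I$ whose columns form a basis for $H^{0}(E)$. It depends holomorphically on that point. Since $(z-\lambda_{i})^{-\alpha_{i}}\Psi$ is holomorphic and invertible at $\lambda_{i}$, Liouville's Theorem gives
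\[A(z):=\Psi^{-1}\Psi'=\sum_{i}\frac{A_{i}}{z-\lambda_{i}}\qquad\mathrm{and}\qquad\Psi^{-1}\partial_{i}\Psi=-\frac{A_{i}}{z-\lambda_{i}},\]
where $\partial_{i}=\frac{\partial}{\partial\lambda_{i}}$, each $A_{i}$ is conjugate to $\alpha_{i}$, and $\sum_{i}A_{i}=0$. The compatibility conditions are the Schlesinger equations $\partial_{j}A_{i}=[A_{j},A_{i}]/(\lambda_{i}-\lambda_{j})$ for $i \neq j$. As in \cite{[JMU]} we set
\begin{equation}
\omega=\sum_{i}H_{i}\,\mathrm{d}\lambda_{i}\quad\mathrm{with}\quad H_{i}=\sum_{j \neq i}\frac{\Tr A_{i}A_{j}}{\lambda_{i}-\lambda_{j}},\quad\mathrm{and\ then}\quad\partial_{j}H_{i}=\frac{\Tr A_{i}A_{j}}{(\lambda_{i}-\lambda_{j})^{2}} \label{Hess}
\end{equation}
for $i \neq j$, because the terms with commutators cancel. Thus $\omega$ is a closed holomorphic form on $\mathcal{H}$. It is the logarithmic differential of the tau function.

Let $s$ be a tuple in our orbit and let $\beta$ be a braid. Choose $M\geq1$ such that $\beta^{M}$ fixes $s$, and let $w_{s}(\beta)$ be $\frac{1}{2\pi\imath M}$ times the integral of $\omega$ over the loop $\beta^{M}$ at $s$. If $\mathcal{B}$ is a group of braids and $O$ is a $\mathcal{B}$-orbit of tuples, then
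\begin{equation}
\overline{w}(\beta)=\frac{1}{|O|}\sum_{s \in O}w_{s}(\beta)\quad\mathrm{is\ a\ homomorphism\ from\ }\mathcal{B}\mathrm{\ to\ }\mathbb{C}. \label{average}
\end{equation}
Indeed, $2\pi\imath|O|\overline{w}(\beta)$ is the sum of the integrals of $\omega$ over all the lifts of $\beta$ that start in $O$.

An \emph{interval} $D$ is a set of consecutive entries of $s$. Let $\gamma_{D}$ be the product of its $\gamma_{i}$s, and let $T_{D}$ be the full twist of its strands. We define the \emph{exponent}
\[\nu(D)=w_{s}(T_{D})+\tfrac{1}{2}\textstyle{\sum_{i \in D}}\Tr\alpha_{i}^{2}.\]
As $\omega$ is closed, $\nu(D)$ is unchanged by braids that act inside $D$, act outside $D$, or move $D$ as a whole. For adjacent intervals, the loop of $D$ around $D'$ is the product $T_{DD'}T_{D}^{-1}T_{D'}^{-1}$ of three commuting braids. Hence
\begin{equation}
w_{s}(\mathrm{loop\ of\ }D\mathrm{\ around\ }D')=\nu(DD')-\nu(D)-\nu(D'). \label{loop}
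\end{equation}

\begin{prop}
Suppose that the points of $D$ lie in $|z|<1$ and the other points lie in $|z|>2$. Replace $\lambda_{i}$ by $t\lambda_{i}$ for $i \in D$, and write the restriction of $\omega$ as $\big(R(t)-\frac{1}{2}\sum_{i \in D}\Tr\alpha_{i}^{2}\big)\frac{\mathrm{d}t}{t}$. Then $R(t)\to\nu(D)$ as $t\to0$. Moreover:
\begin{itemize}
\item[$(a)$] We have $\nu(D)\geq0$, and $\nu(D)=0$ implies $\gamma_{D}=I$.
\item[$(b)$] If $\gamma_{D}=I$ then $\nu(D)\in\frac{1}{2}\mathbb{Z}$. If $D$ is the whole tuple then $\nu(D)=0$.
\item[$(c)$] If the entries of $D$ commute then $\nu(D)\geq\frac{1}{2}\Tr\big(\sum_{i \in D}\alpha_{i}\big)^{2}$.
\end{itemize} \label{positive}
\end{prop}

\begin{proof}
By definition $\nu(D)$ is the mean value of $R$ over a circle around $t=0$, traversed sufficiently many times. The Residue Theorem gives
\[R(t)=\frac{1}{4\pi\imath}\oint_{|z|=1}z\Tr A(z)^{2}\,\mathrm{d}z.\]
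This vanishes when $D$ is the whole tuple, since $A(z)=O(z^{-2})$.

Choose a Hermitian matrix $\sigma$ with $\mathbf{e}(\sigma)=\gamma_{D}$, with orthonormal eigenvectors $x_{k}$ and eigenvalues $\sigma_{k}$. Near the unit circle we write sections of $E$ as $z^{\sigma}\psi$, where $\psi$ is single-valued. The space $\mathsf{H}=L^{2}(S^{1},\mathbb{C}^{r})$ has the basis of \emph{modes} $z^{j}x_{k}$, on which $\Lambda=z\frac{\mathrm{d}}{\mathrm{d}z}+\sigma+\frac{1}{2}$ has the eigenvalues $j+\sigma_{k}+\frac{1}{2}$. Let $\mathcal{I}_{0}$ be the set of modes with $j\geq0$. For a set $\mathcal{I}$ that differs from $\mathcal{I}_{0}$ in finitely many modes, let $P_{\mathcal{I}}$ be the orthogonal projection onto its span $\mathsf{H}_{\mathcal{I}}$, and put
\[\varepsilon(\mathcal{I})=\tfrac{1}{2}\Tr\sigma^{2}-\Tr\Lambda(P_{\mathcal{I}}-P_{\mathcal{I}_{0}}).\]

Let $W_{t}\subseteq\mathsf{H}$ consist of the boundary values of sections of $E$ inside the circle, and let $W'$ consist of those of sections outside it that vanish at $\infty$. With $\Phi=z^{-\sigma}\Psi$, the projection onto $W_{t}$ along $W'$ is $P=\Phi P_{\mathcal{I}_{0}}\Phi^{-1}$. Thus $P-P_{\mathcal{I}_{0}}$ has the analytic kernel $\frac{\Phi(z)\Phi(y)^{-1}-I}{y-z}\cdot\frac{\mathrm{d}y}{2\pi\imath}$. Put $U=\Phi'\Phi^{-1}$, so that $\Phi''\Phi^{-1}=U'+U^{2}$. Expanding the kernel at $z=y$ and integrating by parts yields
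\begin{align*}
\Tr\Lambda(P-P_{\mathcal{I}_{0}})&=-\frac{1}{2\pi\imath}\oint\Tr\big[\tfrac{z}{2}(U'+U^{2})+\big(\sigma+\tfrac{1}{2}\big)U\big]\mathrm{d}z \\
&=-\frac{1}{2\pi\imath}\oint\Tr\big[\tfrac{z}{2}U^{2}+\sigma U\big]\mathrm{d}z.
\end{align*}
Since $\Tr A^{2}=\Tr\big(\frac{\sigma}{z}+U\big)^{2}$, we obtain for every $\mathcal{I}$ the equality
\begin{equation}
R(t)=\varepsilon(\mathcal{I})-\Tr\Lambda(P-P_{\mathcal{I}}). \label{Rtrace}
\end{equation}

The image of $\mathsf{H}_{\mathcal{I}_{0}}$ under a smooth loop of invertible matrices is the graph of a bounded operator $\mathsf{H}_{\mathcal{I}}\to\mathsf{H}_{\mathcal{I}}^{\perp}$ for some $\mathcal{I}$ (see Sections 6.3 and 7.1 of \cite{[PS]}). Let $W_{1}$ be the graph of $K$ over $\mathsf{H}_{\mathcal{I}_{1}}$. The substitution $z \mapsto z/t$ shows that $W_{t}$ is the graph of $K_{t}=t^{-\Lambda}Kt^{\Lambda}$. Now $\Lambda$ is bounded below on $\mathcal{I}_{1}$ and bounded above on its complement. Hence for $|t|<1$ the matrix entries of $K_{t}$ decay exponentially in both indices. We call such operators \emph{small}. The same argument, starting from the circle $|z|=2$, presents $W'$ as the graph of a small operator $K':\mathsf{H}_{\mathcal{I}_{2}}^{\perp}\to\mathsf{H}_{\mathcal{I}_{2}}$ that does not depend on $t$.

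The map $\iota_{t}=1+K_{t}$ on $\mathsf{H}_{\mathcal{I}_{1}}$ has image $W_{t}$, and $\Pi=P_{\mathcal{I}_{2}}-K'(1-P_{\mathcal{I}_{2}})$ has kernel $W'$. Therefore $M_{t}=\Pi\iota_{t}$ is invertible. Its index is 0, so we may identify $\mathcal{I}_{2}$ with $\mathcal{I}_{1}$ by a bijection fixing their intersection. Then $M_{t}-1$ and $M_{t}^{-1}\Pi-P_{\mathcal{I}_{1}}$ are small, and $P=\iota_{t}M_{t}^{-1}\Pi$. From $t\partial_{t}\iota_{t}=\iota_{t}\Lambda-\Lambda\iota_{t}$ we get
\[t\partial_{t}\log\det M_{t}=\Tr_{\mathsf{H}_{\mathcal{I}_{1}}}(\Lambda-M_{t}^{-1}\Pi\Lambda\iota_{t})=-\Tr\Lambda(P-P_{\mathcal{I}_{1}}).\]
For the second equality expand both sides, and note that every term has a small factor and may be permuted cyclically. Equation \eqref{Rtrace} now becomes
\[R(t)=t\partial_{t}\log F(t),\qquad\mathrm{where}\qquad F(t)=t^{\varepsilon(\mathcal{I}_{1})}\det(\Pi t^{-\Lambda}\iota_{1}t^{\Lambda}).\]

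Truncate $K$ and $K'$ to finite matrices. The Cauchy--Binet formula turns the resulting function into a finite linear combination of powers $t^{\varepsilon(\mathcal{I})}$. The coefficient belonging to $\mathcal{I}$ is a minor of $\Pi$ times the minor of $\iota_{1}$ with the rows $\mathcal{I}$. These functions converge to $F$ locally uniformly, and the numbers $\varepsilon(\mathcal{I})$ are rational with a common denominator. Hence the Laurent expansion of $F$, in a root of $t$, contains only powers that appear in them.

Choose the $\sigma_{k}$s in $\big(-\frac{1}{2},\frac{1}{2}\big]$. Then $\Lambda$ is positive on $\mathcal{I}_{0}$ and non-positive on the other modes, so that $\varepsilon(\mathcal{I})\geq\frac{1}{2}\Tr\sigma^{2}$ for all $\mathcal{I}$. Thus $R(t)$ tends to the least exponent in $F$, which must be $\nu(D)$. Parts $(a)$ and $(b)$ follow.

For part $(c)$ we diagonalize the entries of $D$ simultaneously and take $\sigma=\sum_{i \in D}\alpha_{i}$. Then $W_{1}=\prod_{i \in D}\big(1-\frac{\lambda_{i}}{z}\big)^{\alpha_{i}}\mathsf{H}_{\mathcal{I}_{0}}$, so that we can take $\mathcal{I}_{1}=\mathcal{I}_{0}$, and $K$ preserves each index $k$. If the minor of $\iota_{1}$ with the rows $\mathcal{I}$ is non-zero, then for each $k$ the set $\mathcal{I}$ arises from $\mathcal{I}_{0}$ by replacing some modes with equally many lower ones. Again $\varepsilon(\mathcal{I})\geq\frac{1}{2}\Tr\sigma^{2}$, as asserted.
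\end{proof}

The next lemma is our only source of upper bounds for the exponents of proper intervals.
\begin{lem}
If a tuple contains $k \geq r^{2}+2$ consecutive entries equal to $\alpha$, then an interval made of $j$ of them has the exponent $\frac{j^{2}}{2}\Tr\alpha^{2}$. \label{Gram}
\end{lem}

\begin{proof}
Fix the other points, and let these $k$ points move in a disc $\Delta$. All their braids fix the tuple. Hence $\omega$ is a single-valued symmetric form on the complement of the diagonals in $\Delta^{k}$, and it has the same period $2\pi\imath\kappa$ around each diagonal. We can thus write
\[\omega=\kappa\sum_{i<j}\mathrm{d}\log(\lambda_{i}-\lambda_{j})+\mathrm{d}h\]
with $h$ single-valued. Apply Proposition \ref{positive} to two of the points, in a rescaled coordinate centered at $\lambda_{j}$. It shows that $(\lambda_{i}-\lambda_{j})H_{i}\to\kappa$ as $\lambda_{i}\to\lambda_{j}$. Therefore $h$ extends across the generic points of the diagonals, and by Hartogs' Theorem to all of $\Delta^{k}$. Equation \eqref{Hess} gives
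\[\Tr A_{i}A_{j}=\kappa+(\lambda_{i}-\lambda_{j})^{2}\partial_{i}\partial_{j}h\quad\mathrm{for\ }i \neq j,\qquad\mathrm{while}\qquad\Tr A_{i}^{2}=\Tr\alpha^{2}.\]
This $k \times k$ Gram matrix has rank at most $r^{2}$, and so does its limit when the $k$ points come together. The limit has $\Tr\alpha^{2}$ on the diagonal and $\kappa$ elsewhere, so that its rank is at least $k-1$ unless $\kappa=\Tr\alpha^{2}$. The required exponent is $\binom{j}{2}\kappa+\frac{j}{2}\Tr\alpha^{2}$, and the lemma follows.
\end{proof}

\section{The Converse Theorem for Arbitrary Covers \label{Conv}}

To apply Lemma \ref{Gram} we must produce equal entries, although the order of $\Gamma$ is not bounded. We use the theorem of Jordan \cite{[J]}: a finite subgroup $\Gamma$ of $\mathrm{U}(r)$ has an Abelian normal subgroup $\mathcal{A}$ whose index is at most a constant $J(r)$. Since $\mathcal{A}$ is diagonalizable, each of its subgroups is generated by $r$ elements.

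\begin{lem}
Let $\Gamma\subseteq\mathrm{U}(r)$ be finite, and set $\mathcal{E}=\{\gamma\in\Gamma\mid\gamma^{m}=I\}$ and $b=J(r)m^{r}$.
\begin{itemize}
\item[$(a)$] The set $\mathcal{E}$ consists of at most $b$ conjugacy classes. The group generated by one class is generated by at most $(r+1)b$ elements of that class.
\item[$(b)$] For every $k$ there is a number $n_{0}$, depending only on $r$, $m$, and $k$, such that every tuple of $n_{0}$ elements of $\mathcal{E}$ can be braided into one that has $k$ equal consecutive entries.
\end{itemize} \label{group}
\end{lem}

\begin{proof}
Write $\mathcal{A}$ additively. Take $\gamma\in\mathcal{E}$, let $t$ be its action on $\mathcal{A}$ by conjugation, and let $\mathcal{A}_{0}$ be the kernel of $1+t+\ldots+t^{m-1}$. Then $\mathcal{E}\cap\mathcal{A}\gamma=\mathcal{A}_{0}\gamma$, and conjugation by $v\in\mathcal{A}$ translates this set by $(1-t)v$. Moreover,
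\begin{equation}
mv\in(1-t)\mathbb{Z}[t]v\qquad\mathrm{for\ every\ }v\in\mathcal{A}_{0}. \label{mv}
\end{equation}
Hence $\mathcal{A}_{0}\gamma$ splits into at most $|\mathcal{A}_{0}/m\mathcal{A}_{0}| \leq m^{r}$ classes under $\mathcal{A}$. The $\mathcal{A}$-class of $\gamma$ lies in the group generated by $\gamma$ and its conjugates under $r$ generators of $\mathcal{A}$. Part $(a)$ follows.

For part $(b)$ we begin with a remark. Let $v_{1},v_{2},\ldots$ generate a subgroup $V$ of $\mathcal{A}_{0}$, and allow the operations $v_{i} \mapsto v_{i}+mv_{j}$ with $i \neq j$. We claim that they can make a set of at most $r(m+1)$ of the $v_{i}$s generate $V$. For each prime $p$ dividing $m$ choose $r$ of the $v_{i}$s that span $V/pV$, and then fix $r$ more. If $p$ does not divide $m$, then a suitable iterate of the operation adds the $p$-part of $v_{j}$ to $v_{i}$ and does not touch the other primary parts. Since $\dim V/pV \leq r$, such steps make the last $r$ elements span $V/pV$. This proves the claim. Once this is done, every other $v_{i}$ can be changed by an arbitrary element of $mV$, a subgroup of index at most $m^{r}$ in $V$.

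Next we show that a long tuple can be braided so as to contain a non-empty interval with product $I$. Any chosen entries can be moved to the front unchanged, so we may assume that all the entries lie in $\mathcal{A}_{0}\gamma$. Keep one spare entry, and divide the others into intervals of length $m$, with products $v_{i}\in\mathcal{A}_{0}$. These intervals can be permuted without changing their products. Taking the $j$th interval around a single entry replaces $v_{j}$ by $tv_{j}$ and translates that entry by $(1-t)v_{j}$. If the entry is the first one of the $i$th interval then $v_{i}$ becomes $v_{i}+(1-t)v_{j}$. If it is the spare one then no other product changes. By Equation \eqref{mv} these two moves generate the operations from the remark. Among $m^{r}$ intervals outside the generating set, some consecutive ones have their sum in $mV$, and we can make this sum vanish.

A longer tuple thus yields many disjoint intervals with product $I$. Such an interval passes through other entries without any change, and taking it around an entry conjugates it by that entry. Therefore
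\begin{equation}
\begin{array}{c}\textit{an interval with product }I\textit{ can be conjugated by any element of the}\\\textit{group generated by the other entries, without changing those entries.}\end{array} \label{conj}
\end{equation}
We may assume that the first entries of our intervals lie in a single coset, and write them as $\gamma,v_{1}\gamma,v_{2}\gamma,\ldots$ with $v_{i}\in\mathcal{A}_{0}$. Conjugating the $i$th interval by $t^{l}v_{j}$ adds $(1-t)t^{l}v_{j}$ to $v_{i}$, so that the remark applies again. Outside the generating set there are $k$ of the $v_{i}$s that agree modulo $mV$. We make them equal and move these $k$ entries to the front. All the lengths that we needed depend only on $r$, $m$, and $k$, and so part $(b)$ is established.
\end{proof}

\smallskip

Suppose now that Theorem \ref{systems} fails for some $r$ and $m$, and choose a counterexample for each of the bounds $1,2,3,\ldots$. For the rest of this section \emph{bounded} means bounded along this sequence, and all the assertions refer to its sufficiently late members. Braids preserve the number of entries in each $\Gamma$-conjugacy class. By Lemma \ref{group} we may pass to a subsequence in which the number of classes is constant, and each of these multiplicities is either constant or tends to infinity. The classes of the latter kind, and their elements, will be called \emph{frequent}. It suffices to prove, along a further subsequence, that the frequent entries satisfy Conditions $(i)$ and $(ii)$. Let $\Gamma_{0}$ be the normal subgroup generated by the matrices $\mathbf{e}(u)$ with $u$ frequent.

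For frequent $u$, the \emph{block} $B(u)$ is an interval of $m$ entries equal to $u$. Its monodromy is trivial. By Lemma \ref{group} we can braid all but boundedly many entries into blocks, with at least $(r+1)b+1$ equal blocks in each frequent class. Leave one of these equal blocks as it is. Then \eqref{conj} lets us conjugate the others by arbitrary elements of $\Gamma$, so as to generate the same group as the whole class. We move $(r+1)b+1$ such blocks from each class to the end, and obtain a tuple
\begin{equation}
\big(B(u_{1}),\ldots,B(u_{q}),\varrho\big),\quad\mathrm{where\ }\varrho\mathrm{\ has\ bounded\ length\ and\ generates\ }\Gamma. \label{standard}
\end{equation}
The blocks in \eqref{standard} can be permuted, and each of them can be conjugated by any element of $\Gamma$, with nothing else changing. We call all the resulting tuples \emph{standard}.

It follows that the exponent of an interval of blocks in a standard tuple depends only on these blocks, and is invariant under their simultaneous conjugation. We can therefore define a symmetric $\Gamma$-invariant function on pairs of frequent elements by
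\[c(u,v)=\nu\big(B(u)B(v)\big)-\nu\big(B(u)\big)-\nu\big(B(v)\big).\]
By Lemma \ref{Gram} we have $c(u,u)=2\nu\big(B(u)\big)=m^{2}\Tr u^{2}$, which is bounded. By Proposition \ref{positive} the values of $c$ lie in $\frac{1}{2}\mathbb{Z}$ and are bounded from below. The twist of several blocks is the product of their own twists and of one loop for each pair, and all of these braids fix the tuple. Equation \eqref{loop} thus yields
\begin{equation}
\nu\big(B(u_{1})\cdots B(u_{k})\big)=\frac{1}{2}\sum_{i,j=1}^{k}c(u_{i},u_{j})\geq0. \label{quad}
\end{equation}

\begin{lem}
For frequent $u$ and $v$, the function $\phi(\gamma)=c(\gamma u\gamma^{-1},v)$ is a linear combination of matrix coefficients of irreducible representations of $\Gamma$ that do not occur in $H^{1}(\widetilde{X},\mathbb{C})$. In particular, $c(u,v)$ depends only on the $\Gamma_{0}$-conjugacy classes of $u$ and $v$. \label{corresp}
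\end{lem}

\begin{proof}
Delete $B(u)$ and $B(v)$ from a standard tuple, fix the remaining points, and let $Z$ be the $\Gamma$-cover that they define. An irreducible representation of $\Gamma$ has dimension at most $J(r)$. If it is non-trivial on $\Gamma_{0}$, then Equation \eqref{CW} shows that it occurs in both $H^{1}(Z,\mathbb{C})$ and $H^{1}(\widetilde{X},\mathbb{C})$. Otherwise its two multiplicities agree. So we may replace $\widetilde{X}$ by $Z$, and the second assertion follows from the first.

An unramified point $x \in Z$ is a point of the sphere together with an identification of the fiber of our flat bundle with $\mathbb{C}^{r}$. At such a point we can insert a tiny block whose entries equal $u$ under this identification. Inserting $B(u)$ at $x$ and $B(v)$ at $y$ gives a point of $\mathcal{H}$, provided that $x$ and $y$ have distinct finite projections.

Let $x$ and $y$ run over closed curves $C$ and $C'$ on $Z$ whose projections cross transversally and avoid $\infty$ and the remaining points. This maps the torus $C \times C'$, with small discs around the crossings removed, into $\mathcal{H}$. Each crossing is an intersection point of $C$ and $\gamma C'$ for a unique $\gamma\in\Gamma$. Along the corresponding boundary circle one block goes once around the other, in the direction given by the sign of the crossing, and their two identifications differ by $\gamma$. By Equation \eqref{loop} the period of $\omega$ on this circle is $\pm2\pi\imath\phi(\gamma^{\pm1})$. The sign of the exponent is fixed by the convention for the action on $Z$. Stokes' Theorem now gives
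\[\textstyle{\sum_{\gamma\in\Gamma}}\phi(\gamma^{\pm1})\,(C\cdot\gamma C')=0.\]
As the intersection form is non-degenerate, $\sum_{\gamma}\phi(\gamma^{\pm1})\gamma$ annihilates the self-dual representation $H_{1}(Z,\mathbb{C})$. The lemma follows by Fourier inversion on $\Gamma$.
\end{proof}

We refer to the $\Gamma_{0}$-classes of frequent elements as \emph{labels}. Their number is bounded, by Lemma \ref{group} applied to $\Gamma_{0}$, and we may assume that it is constant. By Lemma \ref{corresp} we can view $c$ as a symmetric matrix indexed by the labels. In each frequent class we set aside a positive bounded number of blocks, and we distribute the rest evenly among the labels in that class. Let $\mathbf{n}_{u}$ be the number of distributed blocks with label $u$. The vector $\mathbf{n}$ is $\Gamma$-invariant, and all its coordinates tend to infinity. Inequalities between vectors will be understood coordinatewise.

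\begin{lem}
There is an integral vector $\mathbf{k}\leq\mathbf{n}$ with positive coordinates such that $c\mathbf{k}=0$. \label{neutral}
\end{lem}

\begin{proof}
We first show that the coordinates of $c\mathbf{n}$ are bounded from above. Place one of the blocks that were set aside, say $B(u)$, at the beginning of the tuple. Let $\mathcal{B}$ be generated by its loops around each distributed block and around each of the boundedly many other entries. The $\mathcal{B}$-orbit consists of the tuples in which $u$ is replaced by one of its conjugates. The product of the generators is the loop of $B(u)$ around all the rest. On this loop $\overline{w}$ is non-positive, by Equation \eqref{loop} and Proposition \ref{positive}. For the same reason the loop around a single entry $\alpha$ contributes at least $-\nu\big(B(u)\big)-\frac{1}{2}\Tr\alpha^{2}$. Since $c$ and $\mathbf{n}$ are $\Gamma$-invariant, the loops around the distributed blocks contribute $(c\mathbf{n})_{u}$ in total. The bound thus follows from \eqref{average}.

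Let $\mathbf{n}'$ be minimal among the integral vectors with $0\leq\mathbf{n}'\leq\mathbf{n}$ and $c\mathbf{n}'=c\mathbf{n}$. If $\mathbf{n}'$ is bounded then $\mathbf{k}=\mathbf{n}-\mathbf{n}'$ is as required. Otherwise we pass to a subsequence in which $|\mathbf{n}'|\to\infty$ and $\mathbf{n}'/|\mathbf{n}'|$ tends to a vector $\mathbf{x}$. The entries of $c$ are bounded from below and $c\mathbf{n}'$ is bounded from above. Hence the columns of $c$ that belong to the support of $\mathbf{x}$ are bounded. They are half-integral, so we may assume that they are constant, and in the limit we get $c\mathbf{x}\leq0$. These inequalities have rational coefficients, so that they also have a fixed integral solution $\mathbf{y}\geq0$ with $\mathbf{y}\neq0$, whose support lies in that of $\mathbf{x}$.

Let $\delta_{u}$ be the standard basis vector of a label $u$. For every fixed $j$ we eventually have $j\mathbf{y}+\delta_{u}\leq\mathbf{n}$, and then Equation \eqref{quad} gives
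\[j^{2}\,\mathbf{y}^{t}c\mathbf{y}+2j(c\mathbf{y})_{u}+c(u,u)\geq0.\]
The first two coefficients are constant and non-positive, and the last term is bounded. Therefore $c\mathbf{y}=0$. But eventually $\mathbf{y}\leq\mathbf{n}'$, which contradicts the minimality of $\mathbf{n}'$.
\end{proof}

By Equation \eqref{quad}, the collection of blocks described by $\mathbf{k}$ has exponent 0. We shall show that this persists when two of the blocks are mixed.
\begin{proof}[Proof of Theorem \ref{systems}]
Let $u$ and $u'$ be frequent elements with the same label, and put $a=\Tr u^{2}$. Then $c(u,u')=c(u,u)=m^{2}a$. Take a standard tuple that begins with $W,B(u),B(u')$, where $W$ consists of blocks with the multiplicities $\mathbf{k}-\delta_{u}$. Let $D_{j}$ be the interval of the first $j$ entries after $W$. Since $c\mathbf{k}=0$, Equation \eqref{quad} yields
\begin{equation}
\nu(W)=\nu(WD_{2m})=\tfrac{1}{2}m^{2}a\qquad\mathrm{and}\qquad\nu(D_{2m})=2m^{2}a. \label{three}
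\end{equation}

Let $\mathcal{B}$ be generated by $T_{W}$, the loop $\beta_{0}$ of $W$ around $D_{1}$, and the elementary braids $\beta_{1},\ldots,\beta_{2m-1}$ inside $D_{2m}$. The loop $\beta_{0}$ conjugates the blocks of $W$ and changes no other entry. Hence every tuple in the orbit $O$ becomes standard after a braid inside $D_{2m}$, and Equation \eqref{three} holds throughout $O$.

The braids $\beta_{i}$ with $i\geq1$ are conjugate in $\mathcal{B}$, so that $\overline{w}$ takes a single value $y$ on them. Put $x=\overline{w}(\beta_{0})$. The twist $T_{D_{j}}$ is a product of $j(j-1)$ elementary braids, and the loop of $W$ around $D_{j}$ is a product of $j$ conjugates of $\beta_{0}$. By \eqref{average}, the averages of the exponents over $O$ are
\[\overline{\nu}(D_{j})=j(j-1)y+\tfrac{ja}{2}\qquad\mathrm{and}\qquad\overline{\nu}(WD_{j})=\tfrac{1}{2}m^{2}a+jx+\overline{\nu}(D_{j}).\]
Comparing the case $j=2m$ with Equation \eqref{three} gives $y=\frac{a}{2}$ and $x=-ma$. Therefore
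\[\overline{\nu}(WD_{j})=\tfrac{a}{2}(j-m)^{2},\qquad\mathrm{and\ in\ particular}\qquad\overline{\nu}(WD_{m})=0.\]
Exponents are non-negative, so that $\nu(WD_{m})$ vanishes on every tuple in $O$. By Proposition \ref{positive} the monodromy of $D_{m}$ is then trivial on all of $O$. But a single elementary braid turns $D_{m}$ into $(u,\ldots,u,u')$, whose monodromy is $\mathbf{e}(u)^{-1}\mathbf{e}(u')$. Hence $u'=u$. This means that $\Gamma_{0}$ centralizes every frequent element. So $\Gamma_{0}$ is Abelian, and the frequent elements, being principal logarithms of elements of $\Gamma_{0}$, commute. Condition $(i)$ is proved.

Each label is now a single element, and part $(c)$ of Proposition \ref{positive} shows that $c(u,v) \geq m^{2}\Tr uv$. Thus
\[0=\mathbf{k}^{t}c\mathbf{k} \geq m^{2}\Tr\big(\textstyle{\sum_{u}}\mathbf{k}_{u}u\big)^{2}\geq0.\]
All the coordinates of $\mathbf{k}$ are positive, so that $c(u,v)=m^{2}\Tr uv$ for all $u$ and $v$. The trace form is non-degenerate on $\mathfrak{t}$, which is spanned by Hermitian matrices. Hence the functions $\phi$ from Lemma \ref{corresp} span the matrix coefficients of $\mathfrak{t}$, and that lemma gives Condition $(ii)$. The number of entries that are not frequent is bounded, so the late members of our sequence are not counterexamples. This contradiction establishes the theorem.
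\end{proof}

\section{Thomae Characteristics for Covers of Prime Degree \label{Prime}}

Let $f$ have prime degree $p$, let $e$ be a rational characteristic, and let $(\alpha_{1},\ldots,\alpha_{n})$ and $\Gamma$ be the associated system and group. The group $\Gamma$ permutes the $p$ coordinate lines of $\mathbb{C}^{p}$, which correspond to the sheets of $X$. Any other decomposition of $\mathbb{C}^{p}$ into lines that are permuted by $\Gamma$ defines another cover $Y\to\mathbb{CP}^{1}$ of degree $p$, possibly disconnected. We call such a decomposition \emph{rational} if all the components of $Y$ have genus 0.

\begin{lem}
Assume that there is a rational decomposition. Then $e$ is a Thomae characteristic of order 0 if and only if $\sum_{i}\alpha_{i}$ has trace 0 on the span of every orbit of lines. This is automatic if $Y$ is connected. \label{ratY}
\end{lem}

\begin{proof}
Our flat bundle is the direct image of a flat line bundle from $Y$. Condition \eqref{growth} is preserved under multiplication by local holomorphic functions on $Y$, so that $E(-1)$ is the direct image of a line bundle on all of $Y$. The Euler characteristic of this line bundle on a component of $Y$ is minus the trace in question, and these numbers add up to 0. A line bundle on a rational curve has no sections precisely when its Euler characteristic is non-positive. As the traces do not change under deformations, the assertion follows.
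\end{proof}

\begin{thm}
Let $f$ have prime degree $p$ and more than $N(p)$ branch values. If $e$ is a Thomae characteristic of order 0 or 1, then there is a rational decomposition of one of the following four types:
\begin{itemize}
\item[(I)] The cover $f$ is cyclic, and $Y$ is the trivial cover.
\item[(II)] The cover $f$ is cyclic, and $Y$ is the curve $u^{p}=\frac{z-\lambda_{i}}{z-\lambda_{j}}$ for some $i \neq j$.
\item[(III)] We have $G=Z_{p} \rtimes Z_{k}$ with $k>1$ odd, and $f$ is totally ramified over all the branch values but two, say $\lambda_{i}$ and $\lambda_{j}$. The cover $Y$ consists of one trivial sheet and of copies of $u^{k}=\frac{z-\lambda_{i}}{z-\lambda_{j}}$.
\item[(IV)] We have $G=Z_{p} \rtimes Z_{3}$, and $f$ is totally ramified over all the branch values but three. The cover $Y$ is connected, and it is branched only over these three.
\end{itemize}
The Thomae characteristics of order 0 are exactly the characteristics of these types that satisfy the trace condition from Lemma \ref{ratY}. \label{classif}
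\end{thm}

\begin{proof}
The entries that are retained in Theorem \ref{systems} give an Abelian normal subgroup $\Gamma_{0}$ of $\Gamma$ with non-trivial image in $G$. Since $p$ is prime, this image is transitive, hence generated by a $p$-cycle. We can thus number the sheets by $\mathbb{F}_{p}$ such that $G$ acts by affine maps $x \mapsto hx+a$. After rescaling the basis we may assume that some retained $\gamma=\mathbf{e}(\alpha)$ is a scalar multiple of the permutation matrix $S$ of $x \mapsto x+1$.

A monomial matrix that commutes with $S$ is a scalar times a power of $S$. Hence an element of $\Gamma$ with multiplier $h$ conjugates $S$ into $\mathbf{e}\big(\frac{l}{p}\big)S^{h}$ for some $l$. It therefore permutes the eigenlines of $S$. If we index the line with eigenvalue $\mathbf{e}\big(\frac{y}{p}\big)$ by $y\in\mathbb{F}_{p}$, then it acts by $y\mapsto(y-l)/h$. Let $H$ be the resulting group of affine maps, and let $Y$ be the associated cover. The matrix $\alpha$ is diagonal with respect to these lines. Its eigenvalues $\alpha(y)$ are rational, have sum 0, and satisfy $p\big(\alpha(y)-\alpha(y')\big) \equiv y-y'\pmod{p}$.

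Suppose that the multiplier of some $\gamma_{i}$ has order $k_{i}>1$, which means that $f$ is not totally ramified over $\lambda_{i}$. Then $\gamma_{i}^{k_{i}}$ fixes all the sheets and all the eigenlines of $S$, so that it is a scalar. By Equation \eqref{eigen} it equals 1 on the fixed sheet and $(-1)^{k_{i}-1}$ on the others. Therefore $k_{i}$ is odd.

Assume first that $H$ contains the translations. All the non-trivial Fourier coefficients of $y\mapsto\alpha(y)$ are non-zero, since they are Galois conjugate. Hence $\mathfrak{t}$ contains all the non-trivial constituents of the permutation representation on the lines, and Condition $(ii)$ shows that $H^{1}(Y,\mathbb{C})=0$. If $s$ of the $\gamma_{i}$s act as non-trivial translations, then the Riemann--Hurwitz formula for $Y$ becomes
\[s+\textstyle{\sum_{i}}\big(1-\tfrac{1}{k_{i}}\big)=2.\]
Since the $k_{i}$s are odd, either $s=2$ and the sum is empty, or $s=0$ and there are three terms with $k_{i}=3$. These are the types (II) and (IV).

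Otherwise $H$ is cyclic of some order $k$, and it fixes a line, which we renumber as $y=0$. The case $k=1$ is type (I). If $k>1$, choose a prime over $p$ in the $k$th cyclotomic field, and let $\psi$ be the faithful character of $H\subseteq\mathbb{F}_{p}^{\times}$ with $\psi(h) \equiv h^{-1}$ modulo that prime. Then
\[p\sum_{h \in H}\psi(h)\alpha(h)=\sum_{h \in H}\psi(h) \cdot p\big(\alpha(h)-\alpha(0)\big) \equiv k\not\equiv0.\]
Thus a faithful character of $H$ occurs in $\mathfrak{t}$. By Condition $(ii)$ and Equation \eqref{CW}, exactly two of the $\gamma_{i}$s are non-trivial in $H$, and we have type (III). The last assertion now follows from Lemma \ref{ratY}.
\end{proof}

The types (III) and (IV) require $p-1$ to have an odd prime factor, and so we obtain the following consequence.
\begin{cor}
A trigonal cover with more than $N(3)$ branch values that has a Thomae characteristic, of order 0 or 1, is cyclic. \label{trigonal}
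\end{cor}

For cyclic covers the classification has a simple form in terms of divisor classes.
\begin{cor}
Let $X$ be a $Z_{p}$ curve of positive genus, with generating automorphism $\rho$ and ramification points $P_{1},\ldots,P_{n}$. The following line bundles $L$ of degree $g-1$ define Thomae characteristics of order 0:
\begin{itemize}
\item[(I)] Those with $\rho^{*}L \cong L$ and $h^{0}(L)=0$.
\item[(II)] Those with $\rho^{*}L \cong L(lP_{i}-lP_{j})$, where $i \neq j$ and $p \nmid l$.
\end{itemize}
Bundles of the second kind exist for all such $i$, $j$, and $l$. If $n>N(p)$ then there are no other Thomae characteristics of order 0. \label{cyclic}
\end{cor}

\begin{proof}
The map $\rho^{*}-1$ is an isogeny of the Jacobian, and $P_{i}-P_{j}$ has order $p$. Hence all these bundles have rational characteristics, and those of the second kind exist.

Our representation is induced from the holonomy character $\chi$ of $L(f^{*}\infty)$. The quotient $\rho^{*}\chi/\chi$ is the unitary holonomy of $\rho^{*}L \otimes L^{-1}$, and it gives the ratio of consecutive entries in the diagonal elements of $\Gamma$. It is trivial precisely when $\Gamma$ is Abelian, which is type (I). In that case $E$ is a sum of line bundles of fixed degrees, so that $h^{0}(L)$ is the same on all the deformations.

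Let $\eta$ be the character by which $u=\big(\frac{z-\lambda_{i}}{z-\lambda_{j}}\big)^{1/p}$ is multiplied under continuation. As $u$ has the divisor $P_{i}-P_{j}$ on $X$, the powers of $\eta$ restrict to the holonomies of the bundles $\mathcal{O}(lP_{i}-lP_{j})$. A diagonal matrix that translates the eigenlines of $S$ by $y$ has the ratio $\mathbf{e}\big(\pm\frac{y}{p}\big)$. Hence in type (II) the quotient $\rho^{*}\chi/\chi$ is the restriction of a non-trivial power $\eta'$ of $\eta$, and $L$ is of the second kind. Conversely, for such $L$ the induced representation is isomorphic to its twist by $\eta'$. The eigenvalues of an intertwining matrix are stable under multiplication by $\mathbf{e}\big(\frac{1}{p}\big)$. So it has $p$ distinct eigenlines, which $\Gamma$ permutes through $\eta'$, and Lemma \ref{ratY} applies. The final assertion is Theorem \ref{classif}.
\end{proof}

On hyper-elliptic curves of large genus, the nowhere vanishing theta constants with rational characteristics are therefore those of Thomae and those attached to the square roots of the bundles $K_{X}(P_{i}-P_{j})$.

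We conclude by showing that the two non-Galois types occur with arbitrarily many branch values. The construction from Section \ref{Setup} can be reversed: a system of monomial matrices that is transitive on the sheets, and has the eigenvalues \eqref{eigen} on every cycle, comes from a rational characteristic. Let $Q$ be the permutation matrix of $x \mapsto hx$, where $h\in\mathbb{F}_{p}^{\times}$ has odd order $k>1$, and put $\xi=\mathbf{e}\big(\frac{1}{p}\big)$. For type (III) take the monodromies $Q$ and $Q^{-1}$, followed by any positive number of copies of $(S,\xi S,\ldots,\xi^{p-1}S)$. Here $\sum_{i}\alpha_{i}=0$, so that the trace condition holds. For type (IV) let $k=3$, and let $Q'$ be the conjugate of $Q$ by $\operatorname{diag}(\xi^{x})_{x\in\mathbb{F}_{p}}$. Take $Q$, $Q'$, and $(QQ')^{-1}$, followed by non-trivial powers of $S$ with product $I$. Then $Y$ is connected and rational, and Lemma \ref{ratY} again produces a theta constant without zeros.

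\begin{thebibliography}{EVW}

\bibitem[BR]{[BR]} Bershadsky, M., Radul, A., \textsc{Fermionic Fields on $Z_{N}$-Curves}, Comm. Math. Phys., vol 116, 689--700 (1988).
\bibitem[CGL]{[CGL]} Cafasso, M., Gavrylenko, P., Lisovyy, O., \textsc{Tau Functions as Widom Constants}, Comm. Math. Phys., vol 365, 741--772 (2019).
\bibitem[EVW]{[EVW]} Ellenberg, J. S., Venkatesh, A., Westerland, C., \textsc{Homological Stability for Hurwitz Spaces and the Cohen--Lenstra Conjecture over Function Fields}, Ann. of Math., vol 183, 729--786 (2016).
\bibitem[EG]{[EG]} Enolski, V., Grava, T., \textsc{Thomae Type Formulae for Singular $Z_{N}$ Curves}, Lett. Math. Phys., vol 76 (2006), arXiv:math-ph/0602017.
\bibitem[EKZ]{[EKZ]} Enolski, V., Kopeliovich, Y., Zemel, S., \textsc{Thomae's Derivative Formulae for Trigonal Curves}, arXiv:1810.06031.
\bibitem[EGH]{[EGH]} Eremenko, A., Gabrielov, A., Hinkkanen, A., \textsc{Exceptional Solutions to the Painlev\'{e} VI Equation}, J. Math. Phys., vol 58, 012701 (2017).
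\bibitem[F]{[F]} Fay, J. D., \textsc{Theta Functions on Riemann Surfaces}, Lecture Notes in Mathematics 352, Springer--Verlag (1973).
\bibitem[FV]{[FV]} Fried, M. D., V\"{o}lklein, H., \textsc{The Inverse Galois Problem and Rational Points on Moduli Spaces}, Math. Ann., vol 290, 771--800 (1991).
\bibitem[GL]{[GL]} Gavrylenko, P., Lisovyy, O., \textsc{Fredholm Determinant and Nekrasov Sum Representations of Isomonodromic Tau Functions}, Comm. Math. Phys., vol 363, 1--58 (2018).
\bibitem[GT]{[GT]} Gonz\'{a}lez-Diez, G., Torres-Teigell, D., \textsc{$\mathbb{Z}_{N}$-Curves Possessing No Thomae Formulae of Bershadsky--Radul Type}, Lett. Math. Phys., vol 98, 193--205 (2011).
\bibitem[JMU]{[JMU]} Jimbo, M., Miwa, T., Ueno, K., \textsc{Monodromy Preserving Deformation of Linear Ordinary Differential Equations with Rational Coefficients I}, Physica D, vol 2, 306--352 (1981).
\bibitem[J]{[J]} Jordan, C., \textsc{M\'{e}moire sur les \'{E}quations Diff\'{e}rentielles Lin\'{e}aires \`{a} Int\'{e}grale Alg\'{e}brique}, J. Reine Angew. Math., vol 84, 89--215 (1878).
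\bibitem[Ko]{[Ko]} Kopeliovich, Y., \textsc{Thomae Formula for General Cyclic Covers of $\mathbb{CP}^{1}$}, Lett. Math. Phys., vol 94, 313--333 (2010).
\bibitem[KZ]{[KZ]} Kopeliovich, Y., Zemel, S., \textsc{Thomae Formula for Abelian Covers of $\mathbb{CP}^{1}$}, Trans. Amer. Math. Soc., vol 372 (2019), arXiv:1612.09104.
\bibitem[Kor]{[Kor]} Korotkin, D., \textsc{Solution of Matrix Riemann--Hilbert Problems with Quasi-Permutation Monodromy Matrices}, Math. Ann., vol 329, 335--364 (2004).
\bibitem[LL]{[LL]} Landesman, A., Levy, I., \textsc{Homological Stability for Hurwitz Spaces and Applications}, arXiv:2503.03861.
\bibitem[N]{[N]} Nakayashiki, A., \textsc{On the Thomae Formula for $Z_{N}$ Curves}, Publ. Res. Inst. Math. Sci., vol 33, 987--1015 (1997).
\bibitem[PS]{[PS]} Pressley, A., Segal, G., \textsc{Loop Groups}, Oxford University Press (1986).
\bibitem[SB]{[SB]} Shepherd-Barron, N. I., \textsc{Thomae's Formulae for Non-Hyperelliptic Curves and Spinorial Square Roots of Theta-Constants on the Moduli Space of Curves}, arXiv:0802.3014.
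\bibitem[T]{[T]} Thomae, J., \textsc{Beitrag zur Bestimmung von $\theta(0,\ldots,0)$ durch die Klassenmoduln Algebraischer Funktionen}, J. Reine Angew. Math., vol 71, 201--222 (1870).
\bibitem[Z]{[Z]} Zemel, S., \textsc{Thomae Formulae for General Fully Ramified $Z_{n}$ Curves}, J. Anal. Math., vol 131, 101--158 (2017).

\end{thebibliography}
\end{document}
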